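\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1:} \emph{#2}\smallskip}

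\begin{document}

\title[The Hopf problem without convexity]{The Hopf problem for prescribed mean curvature without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'alvez and Mira proved that a strictly convex sphere in $\R^3$ is determined, among immersed spheres, by its mean curvature as a function of the normal. We show that convexity can be replaced by the existence of one height function with only two critical points, and we extend this to all non-compact metric Lie groups. We also show that the hypothesis cannot be removed: there are smooth functions on $\Sp$, arbitrarily close to a constant, that are the prescribed mean curvature of infinitely many non-congruent immersed spheres.
\end{abstract}
\maketitle

\section{Introduction}

By Hopf's theorem, two immersed spheres in $\R^3$ with the same constant mean curvature differ by a translation. Alexandrov \cite{A} conjectured that this remains true for any elliptic relation between the principal curvatures and the normal, provided one of the spheres is strictly convex. We study the role of this proviso for the mean curvature.

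Let $X$ be a \emph{metric Lie group}, that is, a simply connected three-dimensional Lie group with a left invariant metric \cite{MP}. The \emph{Gauss map} $\nu:\Sigma\to\Sp\subset T_eX$ of an oriented surface in $X$ is its unit normal, left translated to the identity. Surfaces are connected, immersed, without boundary and of class $C^3$.

\begin{definition}
Let $\cH\in C^1(\Sp)$ be positive. An \emph{$\cH$-surface} is an oriented surface with mean curvature $\cH\circ\nu$. If it is compact of genus zero, it is an \emph{$\cH$-sphere}.
\end{definition}

\begin{theorem}[G\'alvez, Mira {\cite[Theorem 4.1]{GM1}}]\label{gm}
If the Gauss map of an $\cH$-sphere $S$ in $X$ is a diffeomorphism, every $\cH$-sphere in $X$ is a left translate of $S$.
\end{theorem}

The same authors later proved Alexandrov's conjecture in full \cite{GM2}, and with Tassi they obtained a quasiconformal version \cite{GMT}. All these results require a family of comparison surfaces that attains each oriented tangent plane exactly once, such as the translates of $S$. Our first theorem asks for injectivity of the Gauss map only at the critical points of one function. Recall that every non-compact $X$ has closed connected two-dimensional subgroups.

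\begin{theorem}\label{thA}
Let $B$ be a closed connected two-dimensional subgroup of $X$, and let $S$ be a compact $\cH$-surface in $X$, of any genus. Assume that $\nu^{-1}(\nu(p))=\{p\}$ at each point $p$ where $S$ is tangent to a right coset of $B$. Then $\nu:S\to\Sp$ is a diffeomorphism, and every $\cH$-sphere in $X$ is a left translate of $S$.
\end{theorem}

In a semidirect product $\R^2\rtimes\R$, such as $\mathbb H^3$, $\mathrm{Nil}_3$ or $\mathrm{Sol}_3$, we may take $B=\R^2$. The hypothesis then says that each of the two vertical normals is attained at most once.

\begin{corollary}\label{corA}
Let $S$ be a compact $\cH$-surface in $\R^3$. Suppose that some height function has exactly two critical points on $S$, as happens if $\int_S|K|\,dA<8\pi$. Then $S$ is strictly convex, and up to translation it is the only $\cH$-sphere.
\end{corollary}

The natural next question is whether any hypothesis on $S$ is needed. None is needed when $\cH$ is even and $C^2$, because a strictly convex $\cH$-sphere then exists \cite{GG}. Also, rotational $\cH$-spheres are always strictly convex for rotational $\cH$ \cite{BGM}. Two caps joined by cylinders of different lengths give distinct spheres \cite[\S5.1]{GM1}, but Corollary \ref{corA} shows that their $\cH$ is not $C^1$. Our main result is that uniqueness, and even finiteness, fails for smooth data.

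\begin{theorem}\label{thB}
Every neighborhood of the constant $1$ in $C^\infty(\Sp)$ contains a function $\cH$ for which there are infinitely many smooth $\cH$-spheres in $\R^3$, with areas tending to infinity. In particular, infinitely many of them are pairwise non-congruent.
\end{theorem}

The hypothesis of Theorem \ref{gm} is therefore needed in every ambient space:

\begin{corollary}\label{corB}
For every metric Lie group $X$ and every $k$, there is a polynomial $\cH$, positive on $\Sp$, with at least $k$ pairwise non-congruent $\cH$-spheres in $X$.
\end{corollary}

\begin{remark}
Hong, Wang and Yin \cite{HWY} recently found two strictly convex hypersurfaces of $\R^4$ that have the same prescribed mean curvature and are not translates. Theorem \ref{thB} has a different origin: by Theorem \ref{gm}, none of its spheres is strictly convex.
\end{remark}

Section \ref{s2} proves Theorem \ref{thA} by sliding $S$ against itself. Section \ref{s3} studies the linearized equation, whose cokernel depends on $\cH$ in a flexible way. In Section \ref{s4} we glue $\cH$-spheres along trees. In Section \ref{s5} we find trees that can be glued, and we iterate the construction to prove Theorem \ref{thB}. Section \ref{s6} contains the proof of Corollary \ref{corB} and some open points.

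Several ideas are borrowed. The maximum principle for the difference of points with equal normals is classical for pairs of ovaloids; see \cite{A,HNY}. Gluing spheres under balancing conditions goes back to Kapouleas \cite{Ka}, and Butscher \cite{Bu} used it for axially symmetric chains of prescribed mean curvature. We carry out the gluing in the spinor representation \cite{Fr,KPP}, which was applied to other prescribed mean curvature problems in \cite{Am,IX}.

\section{Sliding a surface against itself: proof of Theorem \ref{thA}}\label{s2}

Let $f:S\to X$ be the immersion. The space $B\backslash X$ is a simply connected one-manifold. So there is a submersion $\varrho:X\to\R$ with $\varrho(e)=0$ whose level sets are the right cosets of $B$. The hypothesis concerns the critical points of $\varrho\circ f$. Consider the compact set
$$\Gamma=\{(p,q)\in S\times S:\nu(p)=\nu(q)\},\qquad \delta(p,q)=f(p)f(q)^{-1}.$$
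For $(p,q)\in\Gamma$, the surfaces $S$ and $\delta(p,q)S$ have the same oriented tangent plane at $f(p)$.

Take a right invariant field $E$ transverse to $S$ at $p$, and coordinates $(y,s)$ centered at $f(p)$ in which $E=\partial_s$. The flow of $E$ consists of left translations. Hence graphs $s=u(y)$ that are $\cH$-surfaces solve a quasilinear elliptic equation not involving $u$ itself. The difference $w$ of two solutions, and likewise any solution $w$ of the linearized equation, satisfies an elliptic equation $a^{ij}w_{ij}+b^iw_i=0$ with $a^{ij}\in C^1$ and $b^i$ continuous.

Suppose that $w$ and $\nabla w$ vanish at $0$. By Hartman and Wintner \cite{HW}, either $w\equiv0$ near $0$, or
$$w=P+o(|y|^d),\qquad \nabla w=\nabla P+o(|y|^{d-1}),$$
where $P\ne0$ is homogeneous of degree $d\ge2$ and is harmonic after a linear change of variables. In the second case $\nabla w$ has an isolated zero of index $1-d\neq0$. Therefore:

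\smallskip
\noindent$(*)$\quad $|w|\le C|y||\nabla w|$ near $0$, and if $w_t\to w$ in $C^1$, then $w_t$ has critical points $y_t\to0$.

\claim{1}{If $(p,q)\in\Gamma$ and $p\ne q$, the germ of $S$ at $p$ differs from the germ of $\delta(p,q)S$ at $q$.}

Fix $\delta_0\in X$ and consider the pairs in $\Gamma$ with $\delta=\delta_0$ at which the two germs agree. By unique continuation they form a compact set, and it is a covering of $S$ under the first projection. So each component contains a pair $(p_0,q_0)$ with $p_0$ critical for $\varrho\circ f$. By hypothesis $q_0=p_0$. Thus $\delta_0=e$, and the component is the diagonal.

\claim{2}{The Gauss map is injective.}

Let $(p,q)\in\Gamma$ with $p\neq q$, and put $\delta_0=\delta(p,q)$. Then $p$ is not critical for $\varrho\circ f$. So some right invariant field $E'$ is tangent to $S$ at $p$ and has $d\varrho(E')\neq0$ there. By right invariance, $d\varrho(E')\ne0$ everywhere.

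Let $u_1$ and $u_2^t$ be the graphs of $S$ near $p$ and of $\exp(tE')\delta_0S$ near $q$. Then $u_2^t-u_2^0=O(t)$ in $C^1$, and $\partial_tu_2^t(0)=0$ at $t=0$. By Claim 1 we may apply $(*)$ to $w=u_1-u_2^0$. We obtain critical points $y_t\to0$ of $u_1-u_2^t$. Since $\nabla w(y_t)=O(t)$, we have $w(y_t)=o(t)$, and so the critical values are $s_t=o(t)$.

Hence $\exp(s_tE)\exp(tE')\delta_0\in\delta(\Gamma)$. At this point $\varrho$ equals $\varrho(\delta_0)+t\,d\varrho(E')+o(t)$, and $t$ may have either sign. So $\varrho\circ\delta$ attains neither its maximum nor its minimum on $\Gamma$ off the diagonal. As it vanishes on the diagonal, it vanishes identically. Then every point of $\Gamma$ is a maximum, and $\Gamma$ is the diagonal.

\claim{3}{The differential $d\nu$ is everywhere invertible.}

Suppose $d\nu_p(v)=0$ with $v\ne0$. Let $E'$ be the right invariant field equal to $df(v)$ at $f(p)$, and let $u^t$ be the graph of $\exp(tE')S$ near $p$. Then $w=\partial_tu^t|_{t=0}$ solves the linearized equation, and $w(0)=0$, $\nabla w(0)=0$.

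If $w\equiv0$ near $0$, then $E'$ is tangent to $S$ near $p$ and $\nu$ is constant along its orbits, against Claim 2. Otherwise $(*)$ gives critical points $y_t\to0$ of $(u^t-u^0)/t$, at which $u^t-u^0$ takes values $s_t=o(t)$. Then $e\neq\exp(-s_tE)\exp(tE')\in\delta(\Gamma)$, again against Claim 2.

\medskip
Thus $\nu$ is a diffeomorphism, and Theorem \ref{gm} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{corA}]
Since $\cH>0$, the normals at the maximum and the minimum of a height function are opposite. If these are the only critical points, Theorem \ref{thA} applies, with $B$ a level plane. For almost every $a\in\Sp$ the height in the direction $a$ has an even number $c(a)\geq2$ of critical points, and $\int_{\Sp}c=2\int_S|K|$. If $\int_S|K|<8\pi$, then $c(a)=2$ for some $a$.
\end{proof}

\section{The linearized equation}\label{s3}

Until Section \ref{s6} the ambient space is $\R^3$, and all functions and surfaces are smooth. Let $\Sigma$ be an $\cH$-sphere with shape operator $A=-d\nu$. The variation of $2(H_\Sigma-\cH\circ\nu)$ under the normal field $u\nu$ is
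$$Lu=\Delta u+|A|^2u+\la\Lambda,\nabla u\ra,\qquad \Lambda=2(\nabla\cH)\circ\nu .$$
The components of $\nu$ lie in $\ker L$. We call $\Sigma$ \emph{nondegenerate} if they span it. In that case we write a basis of $\ker L^*$ as a map $\zeta:\Sigma\to\R^3$, and we fix $Y:\Sigma\to\R^3$ with $\int\zeta\,Y^T dA=\mathrm{Id}$.

For $\cH'$ near $\cH$, the implicit function theorem gives a vector $\cR(\cH')\in\R^3$ and a normal graph over $\Sigma$, with graph function orthogonal to $\ker L$, on which
\begin{equation}\label{obs}
H-\cH'\circ\nu=-\la\cR(\cH'),Y\ra .
\end{equation}
If $\cR(\cH')=0$, this graph is a nondegenerate $\cH'$-sphere. We normalize its map $\zeta$ by the same $Y$. Then, at every such $\cH'$,
$$d\cR(h)=\int(h\circ\nu)\,\zeta\,dA.$$

\begin{definition}
Nondegenerate $\cH$-spheres $\Sigma_1,\dots,\Sigma_m$ form a \emph{regular collection} if $\cR=(\cR_1,\dots,\cR_m)$ has surjective differential at $\cH$. A \emph{family} is a smooth map $y\mapsto\cH_y\in C^\infty(\Sp)$, defined near $0$ in a Euclidean space, with $\cH_0=\cH$ and $\cR(\cH_y)=0$.
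\end{definition}

Fix a regular collection, and a $3m$-dimensional space $\cE\subset C^\infty(\Sp)$ on which $d\cR$ is bijective. Correcting by elements of $\cE$, we see that any finitely many elements of $\ker d\cR$ are the partial derivatives at $0$ of a family.

A point $p$ of a member $\Sigma_i$ is \emph{good} if $d\nu_p$ is invertible and $\det(\zeta,\partial_1\zeta,\partial_2\zeta)(p)\neq0$. Near such a point $\zeta=\xi\circ\nu$, and we call $\xi$ the \emph{sheet} through $p$. Sheets vary smoothly along families, and
\begin{equation}\label{locdif}
(w,x)\longmapsto w\,\xi(x)\in\R^3\quad\text{is a local diffeomorphism for }w\neq0 .
\end{equation}
A direction $x\in\Sp$ is \emph{generic} if all points of the collection with normal $\pm x$ are good.

\begin{lemma}
The generic directions form an open dense set.
\end{lemma}
\begin{proof}
By compactness and Sard's theorem, it suffices to show that the determinant cannot vanish on an open set. Suppose it does. By unique continuation, the components of $\zeta$ are linearly independent on every open set. So on a smaller open set $\zeta_3\neq0$, and $\alpha_j=\zeta_j/\zeta_3$ satisfy $d\alpha_1\neq0$ and $\alpha_2=g(\alpha_1)$. Both $\alpha_j$ solve one elliptic equation with principal part $\Delta$ and no zeroth order term. Hence $g''=0$, which contradicts independence.
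\end{proof}

\begin{lemma}\label{flex}
Let $\xi$ be the sheet through a point $p$ with generic normal $x$, and let $U$ be a neighborhood of $x$. There are $h_\lambda\in\ker d\cR$ such that, as $\lambda\to\infty$:
\begin{enumerate}
\item the derivative of $\xi(x)$ in the direction $h_\lambda$ tends to $c\,\zeta(p)$, with $c\neq0$;
\item the derivative of any sheet of any member tends to zero in $C^\infty_{\rm loc}$ outside $\overline U$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $U$ is a small disk of generic directions. Take $h=\chi\cos(\lambda\ell)$, where $\chi\in C_c^\infty(U)$, $\chi(x)=1$, $\ell(x)=0$ and $d\ell\ne0$. The function $g=h\circ\nu$ has a nonstationary phase. So $d\cR(h)$, and the correction in $\cE$ that brings $h$ into $\ker d\cR$, decay faster than any power of $\lambda$. We ignore terms of this size.

The variation $u$ of each member solves $Lu=2g$. Since $(\nabla h)\circ\nu=-A^{-1}\nabla g$, the variation of $\zeta$ solves
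$$L^*\dot\zeta=-2\dv(\zeta A^{-1}\nabla g)+(\text{terms with at most two derivatives of }u).$$
So $g\mapsto\dot\zeta$ is a pseudodifferential operator of order zero, with principal symbol $-2\la A^{-1}\vartheta,\vartheta\ra|\vartheta|^{-2}\zeta$. The point with a given normal moves by $-A^{-1}\nabla u$, which is of order $-1$ in $g$. Pseudolocality gives (2). If we choose $\ell$ so that $\nabla(\ell\circ\nu)(p)$ is a principal direction, with curvature $\kappa\ne0$, we get (1) with $c=-2/\kappa$.
\end{proof}

\section{A gluing theorem}\label{s4}

Fix a regular collection and vectors $F_1,\dots,F_m\in\R^3$.

\begin{definition}
A \emph{configuration} is a finite tree with the following data. Each vertex $v$ carries a member $\Sigma_v$ of the collection, with its vector $F_v$. Each edge $e=vv'$ carries a \emph{weight} $w_e\in\R\setminus\{0\}$ and good points $p_{v,e}\in\Sigma_v$, $p_{v',e}\in\Sigma_{v'}$ with opposite normals. The points at any one vertex are distinct. The edge $e$ exerts the \emph{force} $w_e\zeta(p_{v,e})$ on $v$. The configuration is \emph{balanced at $v$} if
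\begin{equation}\label{bal}
\sum_{e\ni v}w_e\,\zeta(p_{v,e})=F_v .
\end{equation}
\end{definition}

Choose a root in a configuration that is balanced at all vertices, and let $\cH$ vary in a family. By \eqref{locdif}, equation \eqref{bal} at a non-root vertex determines the edge pointing to the root in terms of the other edges. Starting from the leaves, this determines all the edges. The \emph{closing map} $\cC(y)\in\R^3$ is the resulting total force on the root minus its vector $F$.

\begin{theorem}\label{glue}
Consider $k$ balanced configurations. Let $\Sigma_i$, $i\in I$, be members that they do not use, with $F_i=0$. Assume that $(\cC_1,\dots,\cC_k)$ has invertible differential at $0$ along a family $\cH_y$, $y\in\R^{3k}$.

Then for small $\tau>0$ there are functions $\cH^\tau$, tending to $\cH$ in $C^\infty$, with the following regular collections of $\cH^\tau$-spheres. They consist of spheres converging smoothly to the $\Sigma_i$, $i\in I$, and of one new sphere for each configuration, whose area tends to $\sum_v\operatorname{Area}(\Sigma_v)$.
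\end{theorem}

\subsection{The spinor equation}
Identify $\R^3$ with the imaginary quaternions and $\C$ with $\operatorname{span}(1,\qi)$. For a quaternion valued function $\psi(z)$, put
$$\omega=\bar\psi\,dz\,\qj\,\psi,\qquad \nu=\psi^{-1}\qi\psi,\qquad D=-2\qk\,\partial_z .$$
The form $\omega$ is closed exactly when $D\psi$ is a real multiple of $\psi$. Where $\psi\ne0$, it is then the differential of a conformal immersion with metric $|\psi|^4|dz|^2$, normal $\nu$ and mean curvature given by $D\psi=H|\psi|^2\psi$. Every conformal immersion of the sphere arises in this way \cite{KPP}. Under a M\"obius map $\gamma$ with $\gamma'=s^2$, a \emph{spinor} $\psi$ changes to $\bar s\,\psi\circ\gamma$, and $D\psi$ changes to $|s|^2\bar s\,(D\psi)\circ\gamma$. So $\cH$-spheres correspond to nowhere vanishing solutions on the Riemann sphere of
\begin{equation}\label{dirac}
D\psi=N(\psi):=\cH(\psi^{-1}\qi\psi)\,|\psi|^2\psi .
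\end{equation}

The map $N$ is homogeneous of degree three, with Lipschitz second derivative. The operator $D$ is symmetric and is an isomorphism from $W^{1,4/3}$ to $L^{4/3}$ on the sphere. We use the M\"obius invariant norm $\|\phi\|=\|D\phi\|_{4/3}$. It dominates $\|\phi\|_4+\|\nabla\phi\|_{4/3}$ in every M\"obius coordinate. Right multiplication by an imaginary quaternion $q$ is skew and commutes with $D$. Hence every spinor satisfies
\begin{equation}\label{ident}
\int\la D\psi-N(\psi),\psi q\ra=0 .
\end{equation}

\begin{lemma}\label{spin}
Let $\psi$ represent an $\cH$-sphere, and let $\cL=D-N'(\psi)$. Then $\dim\ker\cL=3+\dim\ker L$. For a real function $\rho$, the equation $\cL\phi=\rho|\psi|^2\psi$ is solvable if and only if $Lu=2\rho$ is. If the sphere is nondegenerate, $\ker\cL^*$ has a basis $Z_1,\dots,Z_6$ with
$$(Z_1,Z_2,Z_3)=(\psi\qi,\psi\qj,\psi\qk),\qquad \la\psi,Z_{3+j}\ra=|\psi|^2\zeta_j .$$
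\end{lemma}
\begin{proof}
Spinors $\phi$ such that $\cL\phi$ is a real multiple of $\psi$ correspond to the conformal variations of the immersion, modulo translations. If $u$ is the normal part of the variation, then $\cL\phi=\frac12(Lu)|\psi|^2\psi$. The sphere has only one conformal structure. So every $u$ occurs, and it determines the tangential part up to the six-dimensional space of conformal vector fields. This proves the first two assertions.

It also shows that $Z\mapsto\la\psi,Z\ra/|\psi|^2$ maps $\ker\cL^*$ into $\ker L^*$. This map is onto: otherwise $Lu=2\rho$ would be solvable for some nonzero $\rho\in\ker L^*$. Finally, $\cL$ has index zero, and differentiating \eqref{ident} gives $\psi q\in\ker\cL^*$.
\end{proof}

\subsection{Proof of Theorem \ref{glue}}
Define $\cH_{y,\tau}\in\cH_y+\cE$ by $\cR_i(\cH_{y,\tau})=-\tau F_i$ for all $i$. The members with $i\in I$ persist for these functions. The derivative $h_y=\partial_\tau\cH_{y,\tau}|_{\tau=0}$ satisfies
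\begin{equation}\label{hy}
\int_{\Sigma_i}(h_y\circ\nu)\,\zeta\,dA=-F_i .
\end{equation}
Write $N_{y,\tau}$ for the corresponding nonlinearity. The trees interact only through $y$, so we describe one of them.

Let $\psi_v(z_v)$ represent the $\cH_y$-sphere at the vertex $v$, smoothly in $y$, in a coordinate where the points $p_{v,e}$ are finite. We now regard these points as free parameters. For each edge $e=vv'$ we add a parameter $t_{v,e}=-t_{v',e}\in\C\setminus\{0\}$. Let $\sigma$ denote $y$ together with all these edge parameters, six real ones per edge. Set
$$(z_v-p_{v,e})(z_{v'}-p_{v',e})=-\tau^2t_{v,e}^2,\qquad \sqrt{dz_{v'}/dz_v}=\frac{\tau t_{v,e}}{z_v-p_{v,e}} .$$
Since the graph is a tree, the $z_v$ become M\"obius coordinates on a single sphere. This sphere is tiled by the regions
$$\Omega_v=\{|z_v-p_{v,e}|\ge\tau|t_{v,e}|\text{ for all }e\ni v\}.$$
Each $\psi_v$ defines a spinor $\hat\psi_v$ on it, and we put $\Psi=\sum_v\hat\psi_v$.

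In the coordinate $z_v$, away from the points $p_{v,e}$, the quotient $(\Psi-\psi_v)/\tau$ converges to
$$P_v=\sum_{e=vv'}\frac{\bar t_{v,e}}{\bar z_v-\bar p_{v,e}}\,\psi_{v'}(p_{v',e}).$$
We have $DP_v=\sum_e m_{v,e}\delta_{p_{v,e}}$, where $m_{v,e}=-2\pi t_{v,e}\qk\,\psi_{v'}(p_{v',e})$. Put $a_{v,e}=\overline{\psi_v(p_{v,e})}\,m_{v,e}$.

\claim{1}{We have $a_{v',e}=\bar a_{v,e}$. Near good points, the equation $\im a_{v,e}=0$ is transverse. Its solutions correspond bijectively to pairs of points with opposite normals together with a weight $w_e=a_{v,e}\neq0$. For them, $\C\,\psi_v(p_{v,e})$ is orthogonal to $\C\,\psi_{v'}(p_{v',e})$.}

The first assertion holds because $t\qk$ is imaginary. Next, $a_{v,e}$ is real exactly when $t_{v,e}\qk\,\psi_{v'}(p_{v',e})$ is a real multiple of $\psi_v(p_{v,e})$. This is possible exactly when $\psi_{v'}(p_{v',e})\in\C\qk\,\psi_v(p_{v,e})$, which means that the normals are opposite. The value of $a_{v,e}$ then determines $t_{v,e}$. Transversality holds because $(p,\arg t)\mapsto\bar t\psi_v(p)/|t\psi_v(p)|\in\mathbb S^3$ is a local diffeomorphism where $d\nu$ is invertible.

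\medskip
Let $\sigma_0$ correspond to $y=0$ and the given configurations, and let $\sigma$ range in a small ball about it. To differentiate in $\sigma$, we pull everything back to the sphere with parameter $\sigma_0$. In each coordinate $z_v$, choose a diffeomorphism $\Theta$ that is smooth in $\sigma$, independent of $\tau$, and equal to the identity for $\sigma=\sigma_0$ and near $\infty$. Near each $p^0_{v,e}$ we require
$$\Theta(z)=p_{v,e}+(t_{v,e}/t^0_{v,e})(z-p^0_{v,e}).$$
These maps respect the identifications, so they fit together. Pull back spinors by $\phi\mapsto\bar s\,\phi\circ\Theta$ with $s^2=\partial_z\Theta$.

The form of $N$ is unchanged. The operator $D$ changes only on fixed compact sets away from the points $p^0_{v,e}$, by coefficients that are smooth in $\sigma$ and independent of $\tau$. So the pulled back operator has uniformly bounded $\sigma$-derivatives.

Let $v''\ne v$ be a vertex reached from $v$ through $e$. Composing the coordinate changes along the path gives, on $\Omega_v$ and for $|\alpha|\le2$,
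\begin{equation}\label{tails}
|\partial^\alpha_\sigma\hat\psi_v|\le C|\psi_v|,\qquad
|\partial^\alpha_\sigma\hat\psi_{v''}|\le \frac{C\tau^{\operatorname{dist}(v,v'')}}{|z_v-p^0_{v,e}|}\le C'|\psi_v| .
\end{equation}
Here we use that $|\psi_v|$ is comparable to $(1+|z_v|)^{-1}$, and that the points at each vertex are distinct.

Let $\cL_v$ and $Z_{v,j}$ be given by Lemma \ref{spin} for $\psi_v$. For $j=1,\dots,6$, choose smooth $Y_{v,j}$ and $U_{v,j}$, compactly supported in the $z_v$-plane away from the points $p_{v,e}$. We require that $\int\la Y_{v,j},Z_{v,l}\ra=\delta_{jl}$, and that the functionals $\int\la\cdot,U_{v,j}\ra$ be independent on $\ker\cL_v$. All of these may be taken smooth in $y$.

\claim{2}{For small $\tau$, the system
\begin{equation}\label{proj}
D(\Psi+\phi)=N_{y,\tau}(\Psi+\phi)+\sum_{v,j}c_{v,j}Y_{v,j},\qquad \int\la\phi,U_{v,j}\ra=0
\end{equation}
has a unique small solution $(\phi,c)$. It is $O(\tau)$, together with its first two derivatives in $\sigma$.}

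The error at $\phi=0$ is $N_{y,\tau}(\Psi)-\sum_vN_{y,0}(\hat\psi_v)$. By \eqref{tails}, on $\Omega_v$ this error and its first two $\sigma$-derivatives are bounded by
$$C\tau|\psi_v|^2\Big(|\psi_v|+\sum_e|z_v-p^0_{v,e}|^{-1}\Big).$$
So they are $O(\tau)$ in $L^{4/3}$.

The linearization of \eqref{proj} in $(\phi,c)$ has index zero. We show that its inverse exists and is uniformly bounded. Otherwise there are $\tau\to0$, convergent parameters $\sigma$, and pairs with $\|\phi\|+|c|=1$ whose images tend to zero. In the coordinate $z_v$, a subsequence of $\phi$ converges to some $\phi_v$, weakly in norm and strongly in $L^{4/3}_{\rm loc}$. Away from the points $p_{v,e}$ we get $\cL_v\phi_v=\sum_jc_{v,j}Y_{v,j}$. Since $D\phi_v\in L^{4/3}$, this holds everywhere. Pairing with $Z_{v,j}$ shows that the limit of $c$ is zero, and the constraints then give $\phi_v=0$.

As $|\psi_v|^2\in L^2$ and $\phi$ is bounded in $L^4$, it follows that $|\hat\psi_v|^2\phi\to0$ in $L^{4/3}$ for each $v$. Hence $N'(\Psi)\phi\to0$, and so $\|\phi\|\to0$. This is a contradiction.

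The map $N:L^4\to L^{4/3}$ has Lipschitz second derivative. The contraction principle therefore gives $(\phi,c)=O(\tau)$. Differentiating \eqref{proj} twice in $\sigma$ and using the same bounds gives the rest.

\claim{3}{There are $\sigma_\tau\to\sigma_0$ at which all the $c_{v,j}$ vanish, and at which $\partial_\sigma c$ is injective.}

Fix $\sigma$ and let $\tau\to0$. Along a subsequence, $c/\tau\to\tilde c$ and $\phi/\tau$ converges weakly to some $\phi_v$ in the coordinate $z_v$. As before,
$$\cL_v\phi_v=N'(\psi_v)P_v+(h_y\circ\nu)|\psi_v|^2\psi_v+\sum_j\tilde c_{v,j}Y_{v,j}.$$
For $Z\in\ker\cL_v^*$ we have
$$\int\la N'(\psi_v)P_v,Z\ra=\int\la P_v,DZ\ra=\sum_e\la m_{v,e},Z(p_{v,e})\ra.$$
With \eqref{hy} this gives
$$(\tilde c_{v,j})_{j\le3}=-\sum_e\im a_{v,e},\qquad
\tilde c_{v,3+j}=(F_v)_j-\sum_e\la m_{v,e},Z_{v,3+j}(p_{v,e})\ra .$$
By the $C^2$ bound of Claim 2, $c/\tau\to\tilde c$ in $C^1$ with respect to $\sigma$.

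Discard the three equations $\tilde c_{v,j}=0$, $j\le3$, at each root. What remains is a square system in $\sigma$. Since the graph is a tree and $\im a_{v',e}=-\im a_{v,e}$, the remaining equations with $j\le3$ are linearly equivalent to $\im a_{v,e}=0$ for all edges. When these hold, $m_{v,e}=w_e\psi_v/|\psi_v|^2$ at $p_{v,e}$, and the other equations become \eqref{bal}. By Claim 1, \eqref{locdif} and the hypothesis on the closing maps, $\sigma_0$ is a nondegenerate zero. So the same components of $c$ have a nondegenerate zero $\sigma_\tau\to\sigma_0$.

At this zero, apply \eqref{ident} to $\psi=\Psi+\phi$. For the root $v$ we get $\sum_{j\le3}c_{v,j}\int\la Y_{v,j},\psi q\ra=0$ for $q=\qi,\qj,\qk$. The matrix of this system tends to the identity. So the discarded components vanish too.

\claim{4}{For $\sigma=\sigma_\tau$, the solution $\psi=\Psi+\phi$ of \eqref{dirac} is smooth and has no zeros.}

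First, $|\Psi|\ge c_0|\psi_v|$ on $\Omega_v$ for some $c_0>0$. Where all the ratios $|z_v-p_{v,e}|/\tau$ are large, this follows from \eqref{tails}. Where one of them is bounded, $\Psi$ is, up to $o(1)$, the sum of $\psi_v(p_{v,e})$ and a complex multiple of $\psi_{v'}(p_{v',e})$. These two terms are orthogonal in the limit, by Claim 1.

Now take $z\in\Omega_v$ in a bounded set, and let $r=\min(1,\min_e|z-p_{v,e}|)$. Then $r\ge\tau/C$. On the disk of radius $1/2$, the function $\phi_r=\phi(z+r\,\cdot)$ satisfies
$$\|\phi_r\|_4\le C\tau r^{-1/2}\le C\tau^{1/2},\qquad |D\phi_r|\le C(|\phi_r|^3+|\phi_r|+\tau).$$
The potential $|\phi_r|^2$ is small in $L^2$, so the usual elliptic estimates apply. They give a bound $C\tau^{1/2}$ first in $L^8$, and then in $L^\infty$, on smaller disks. Near $\infty$ the same argument works in the coordinate $1/z_v$. So $\psi$ is bounded and bounded away from zero, locally on the sphere. Smoothness follows by bootstrapping.

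\medskip
Thus $\psi$ represents a sphere for $\cH^\tau=\cH_{y,\tau}$, where $y$ is the component of $\sigma_\tau$. Its area $\int|\psi|^4$ has the stated limit.

\claim{5}{The new collection is regular.}

Let $\psi_1,\dots,\psi_k$ be the new spinors. Let $\mathcal N$ be the space of $(\dot y,\dot\psi_1,\dots,\dot\psi_k)$ with
$$\cL_l\dot\psi_l=\big((\partial_y\cH_{y,\tau}\,\dot y)\circ\nu\big)|\psi_l|^2\psi_l,\qquad l=1,\dots,k.$$
Let $n$ be the total number of vertices. In the pulled back equation \eqref{dirac}, the $6(n-k)$ edge parameters only reparametrize the domain. So its linearization in $(\sigma,\phi)$ has a kernel of dimension $\dim\mathcal N+6(n-k)$. After imposing the $6n$ linearized constraints of \eqref{proj}, at least $\dim\mathcal N-6k$ dimensions remain. By Claims 2 and 3, nothing remains. Hence $\dim\mathcal N\le6k$.

Each $\ker\cL_l$ has dimension at least six. So these dimensions are exactly six, and $\dot y=0$ on $\mathcal N$. By Lemma \ref{spin}, the new spheres are nondegenerate, and their maps $d\cR$, composed with $\partial_y\cH_{y,\tau}$, give an isomorphism of $\R^{3k}$. The maps $d\cR_i$, $i\in I$, vanish on the image of $\partial_y\cH_{y,\tau}$ and are jointly onto. So the whole collection is regular. \qed

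\section{Infinitely many spheres: proof of Theorem \ref{thB}}\label{s5}

\subsection{Legs}
A \emph{leg} is a configuration with one extra, dangling edge, balanced at all its vertices. Its \emph{output} is the force at the free end of that edge. We build legs whose outputs grow linearly.

Let $\xi_a,\xi_b$ be sheets through good points $p\in\Sigma_a$ and $q\in\Sigma_b$ with opposite normals. By \eqref{locdif}, the \emph{transfer map}
$$J(w\,\xi_a(x))=w\,\xi_b(-x)$$
is a diffeomorphism between double cones, and it commutes with nonzero scalars. It sends the force at one end of an edge to the force at the other. Let $F_a$ be a nonzero multiple of $\zeta(p)$. We consider two situations, each with a small parameter $\delta>0$.
\begin{itemize}
\item[(I)] $\Sigma_a=\Sigma_b$ and $F_a=F_b=F$. Near the ray of $F$ we have $J=-T$, where $T=\mathrm{id}+\delta\cW+O(\delta^2)$ smoothly, and $\cW(F)$ is not parallel to $F$.
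\item[(II)] $\Sigma_a\ne\Sigma_b$, the map $J$ is fixed, and $F_b=\delta F'$ with $F'$ not parallel to $J(F_a)$.
\end{itemize}

\begin{lemma}\label{wire}
Fix a small $\delta$ and a family. For small $y$ and every $n$, there is a leg with $2n-1$ vertices, of types $a,b,a,\dots,a$, and with output $J(f_n)$. Its normals are within $O(\delta)$ of $\pm\nu(p)$. Uniformly in $y$, $f_n/n$ converges to a vector $f_\infty$ at angle $O(\delta)$ from $F_a$. This vector is a nondegenerate solution of $f_\infty=F_a-dJ^{-1}(J(f_\infty))F_b$.
\end{lemma}
\begin{proof}
Take a chain whose edges all use the sheets $\xi_a,\xi_b$. Let $f_n$ be the force on the $n$-th vertex of type $a$ exerted by its outgoing edge. Balancing means that
$$f_1=F_a,\qquad f_{n+1}=F_a+J^{-1}(J(f_n)-F_b).$$
Put $V(g)=F_a-dJ^{-1}(g)F_b$, which is homogeneous of degree zero. Then
$$f_{n+1}-f_n=\int_0^1V(J(f_n)-sF_b)\,ds.$$
On a fixed cone about $J(F_a)$ we have $V=\kappa F_a+O(\delta)$ and $|g||dV(g)|=O(\delta)$, with $\kappa=2$ in case (I) and $\kappa=1$ in case (II). By induction, all the arguments of $V$ above are at angle $O(\delta)$ from $J(F_a)$. There $V=\kappa F_a-\delta V_1+O(\delta^2)$, where $V_1=\cW(F)$ in case (I), by Euler's identity, and $V_1=dJ^{-1}(J(F_a))F'$ in case (II). Therefore
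$$f_{n+1}=(1+\kappa n)F_a-n\delta V_1+O(n\delta^2).$$
This remains true for $y$ small in terms of $\delta$.

The two points at an inner vertex are distinct if $f_{n+1}$ is not parallel to $F_a$ and $J(f_n)$ is not parallel to $F_b$, for all $n\geq1$. The first condition holds because $V_1$ is not parallel to $F_a$. The second follows from the choice of $F'$ in case (II). In case (I) it follows from $T(f_n)=(2n-1)F+n\delta\cW(F)+O(n\delta^2)$.

Finally, $V\circ J$ is a contraction near $\kappa F_a$. Let $f_\infty$ be its fixed point, and let $d_n=|f_n-nf_\infty|$. Then $d_{n+1}\le(1+C\delta/n)d_n+C/n$, so $d_n=O(\sqrt n)$.
\end{proof}

\subsection{Closing the trees}

\begin{definition}
A \emph{supply} for $\Sigma_b$ consists of finitely many sequences of legs ending on $\Sigma_b$, defined along any family for small $y$, with outputs $G_{i,n}(y)$ and with the following properties.
\begin{enumerate}
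\item $G_{i,n}/n\to g_i$ uniformly in $y$. The $g_i(0)$ are pairwise non-parallel and positively span $\R^3$. The free ends converge to good points, and the $n$-th legs have at least $n$ vertices.
\item There is a closed set $\cK=-\cK\neq\Sp$ that contains all normals of the legs for large $n$. Moreover, $g_i$ is obtained by the implicit function theorem from finitely many germs of sheets, and their derivatives, at points of $\cK$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{close}
Given a supply and an integer $k$, there are functions $\cH'$ arbitrarily close to $\cH$, with $\cR(\cH')=0$, that admit $k$ balanced configurations whose closing maps satisfy the hypothesis of Theorem \ref{glue}. These use only $\Sigma_b$ and the members appearing in the legs, and they have arbitrarily many vertices.
\end{lemma}
\begin{proof}
For $1\le l\le k$ and $1\le j\le4$, choose generic directions $x_{lj}\notin\cK$ such that all the $\pm x_{lj}$ are distinct. Choose points $p_{lj},q_{lj}\in\Sigma_b$ with normals $x_{lj}$ and $-x_{lj}$. By \eqref{locdif} we can arrange that, for each $l$, any three of the four vectors $\zeta(p_{lj})$ are independent. Then there are $w_{lj}\ne0$ and $s_{lji}>0$ with
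$$\sum_jw_{lj}\zeta(p_{lj})=0,\qquad \sum_is_{lji}\,g_i(0)=-w_{lj}\zeta(q_{lj}).$$

The $l$-th tree has a root of type $b$ with four neighbors of type $b$. To the $j$-th neighbor we attach, for each $i$, the leg with index $\lfloor ns_{lji}\rfloor$ from the $i$-th sequence. For large $n$, balancing at this neighbor determines its edge to the root, with end points near $q_{lj}$ and $p_{lj}$. The points at each vertex are distinct. Let $\cC_l^n$ be the total force on the root minus $F_b$, and let $J_{lj}$ be the transfer map from $q_{lj}$ to $p_{lj}$. Along any family, uniformly in $y$,
$$\frac1n\,\cC^n_l\longrightarrow\cC_l^\infty=\sum_jJ_{lj}\Big(-\sum_is_{lji}\,g_i\Big),\qquad \cC_l^\infty(0)=0 .$$

Apply Lemma \ref{flex} at $p_{lj}$, with $\overline U$ disjoint from $\cK$ and from the other chosen directions and their opposites, and not containing $-x_{lj}$. The derivative of $\cC_l^\infty$ tends to a nonzero multiple of $\zeta(p_{lj})$, and the derivatives of the other $\cC^\infty_{l'}$ tend to zero. These vectors span $\R^{3k}$. So $\cC^\infty$ has invertible differential along some family with $3k$ parameters.

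By degree theory, $\cC^n$ has zeros $y_n\to0$ in this family. Put $\cH'=\cH_{y_n}$. For large $n$, the normal of each point on a root is still generic, and it occurs nowhere else in the $k$ configurations. The same application of Lemma \ref{flex}, now at $\cH'$, gives a family along which $\cC^n$ has invertible differential.
\end{proof}

\subsection{A first supply}
Let $\cH$ be the mean curvature, as a function of the inner normal $x$, of the ovaloid with support function $1+u$, where
$$u=\ep x_3^2+\delta u_o$$
and $u_o$ is an odd function to be chosen. For small $\ep,\delta$ this ovaloid is nondegenerate, since the round sphere is. Its Gauss map is a diffeomorphism, so it forms a regular collection by itself. It has one global sheet $\xi$, close to $x$. Put
$$\Phi(wx)=w\,\xi(x)\quad(w>0),\qquad T(f)=-\Phi(-\Phi^{-1}(f)).$$
Then $-T$ is the transfer map for edges of positive weight.

\begin{lemma}\label{twist}
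There is an odd $u_o$ with the following property. For each small $\ep>0$, and a suitable normalization of $\zeta$, we have $T=\mathrm{id}+\delta\cW+O(\delta^2)$. Moreover, the flow induced by $\cW$ on directions has an orbit that contains six pairwise non-parallel vectors positively spanning $\R^3$.
\end{lemma}
\begin{proof}
We parametrize by $x$ and use the round metric. Write $O_j$ for terms of order $j$ in $(\ep,\delta)$. The tensor $r=A^{-1}=\nabla^2u+(1+u)\mathrm{Id}$ is Codazzi, and $\cH=1-\frac12(\Delta+2)u+O_2$. The one-form dual to $\Lambda$ in the induced metric is $-2r(\nabla\cH,\cdot)$. In an orthonormal frame with $e_2=x\times e_1$, its exterior derivative is therefore the commutator entry
$$-2[\nabla^2\cH,r]_{12}=[\nabla^2(\Delta+2)u,\nabla^2u]_{12}+O_3 .$$
By the Hodge decomposition, $\Lambda=\operatorname{grad}\gamma+\Lambda'$, where the gradient is taken in the induced metric, $\gamma=O_1$ has mean zero, and
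$$\Lambda'=x\times\nabla\chi+O_3,\qquad\Delta\chi=[\nabla^2(\Delta+2)u,\nabla^2u]_{12}.$$

Write $\xi=e^\gamma(x+\eta)$, normalized so that $\eta$ is orthogonal to the linear functions. In the induced metric, $L^*\xi=0$ reads
$$\big(L-2\Lambda'\!\cdot\nabla-\dv\Lambda'-\Lambda'\!\cdot\nabla\gamma\big)(x+\eta)=0.$$
Since $Lx=0$, this gives $\eta=O_2$ and $(\Delta+2)\eta=2x\times\nabla\chi+O_3$.

Use polar coordinates $(\theta,\varphi)$ with $x_3=\cos\theta$, and put $v=(\Delta+6)u_o$. The coefficient of $\ep\delta$ in $\Delta\chi$ is $[\nabla^2v,\nabla^2x_3^2]_{12}$. Computing this entry, and recalling that $x\times\nabla$ commutes with $\Delta$, we find that the coefficient of $\ep\delta$ in $\eta$ is $2x\times\nabla\beta$, provided $\beta$ is even and
\begin{equation}\label{beta}
\Delta(\Delta+2)\beta=-2\sin^2\theta\;\partial_\theta\Big(\frac{\partial_\varphi v}{\sin\theta}\Big).
\end{equation}
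The antipodal map exchanges $\delta$ and $-\delta$. So $T=\Phi_{-\delta}\circ\Phi_\delta^{-1}$, which is the identity for $\delta=0$. Consequently the field induced by $\cW$ on directions is
\begin{equation}\label{field}
-4\ep\,x\times\nabla\beta+O(\ep^2).
\end{equation}

It remains to choose $\beta$. Let $j_0\approx2.405$ be the first zero of the Bessel function $J_0$. On the band $|x_3|\le3/5$ consider
$$\beta_0=\cos\big(j_0(4x_3-\cos3\varphi)\big).$$
This function is even, and its mean on each parallel is a multiple of $J_0(j_0)=0$. It has the regular closed level curve $4x_3=\cos3\varphi+\pi/(2j_0)$. Since $0<\pi/(2j_0)<1$, the three highest points of this curve lie above the equator and the three lowest lie below it. Each triple is invariant under rotation by $2\pi/3$. So these six points positively span $\R^3$, and no two are antipodal. The flow of $x\times\nabla\beta_0$ visits all six in finite time. These properties survive $C^2$-small changes of $\beta_0$, and the error in \eqref{field}.

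Approximate $\beta_0$ by a partial Fourier sum in $\varphi$, and cut it off evenly outside the band. We get an even function $\beta=\sum_{0<|m|\le M}b_m(\theta)e^{im\varphi}$ supported in $|x_3|<9/10$. Equation \eqref{beta} has a solution $v$, vanishing near the poles and with zero mean on parallels, if
$$\int_0^\pi\big(\Delta_m(\Delta_m+2)b_m\big)\sin^{-2}\theta\,d\theta=0\qquad\text{for all }m,$$
where $\Delta_m$ is the Laplacian on the $m$-th mode. For odd $m$ this holds by parity. For even $m$, the integral equals
$$\int_0^\pi b_m\,\big(\Delta_m(\Delta_m+2)\sin^{-3}\theta\big)\sin\theta\,d\theta.$$
The function in parentheses is a nonzero polynomial in $1/\sin\theta$, since its cubic coefficient is $24$. So we can make the integral vanish by a symmetric change of $b_m$ in $3/5<|x_3|<9/10$. The solution $v$ is unique, hence odd. The kernel of $\Delta+6$ consists of even functions, so we may take $u_o=(\Delta+6)^{-1}v$.
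\end{proof}

\subsection{End of the proof}

\claim{1}{Every neighborhood of $1$ in $C^\infty(\Sp)$ contains a function with a regular collection of five spheres.}

Fix a small $\ep$. Choose $F$ on the orbit given by Lemma \ref{twist}, before the six vectors. Then we are in situation (I), and Lemma \ref{wire} gives legs with outputs $-T(f_n)$.

Prolong such a leg by one more vertex, whose outgoing edge has positive weight. This changes the output $-T(f)$ to $-T(F+T(f))$. For large $f$, the two forces on the new vertex are nearly opposite and both weights are positive, so its two points are distinct. After $M$ prolongations, the outputs divided by $n$ converge uniformly to $-T^{M+1}(f_\infty)$.

If $\delta\to0$ and $M\delta\to s$, the direction of $T^{M+1}(f_\infty)$ tends to the image of $F$ under the time $s$ flow of $\cW$. So for a small fixed $\delta$, six values of $M$ give pairwise non-parallel limits that positively span $\R^3$. The normals of these legs lie in two small disks, or near a finite set when $n$ is large. Thus we have a supply. Now apply Lemma \ref{close} with $k=5$, followed by Theorem \ref{glue}.

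\claim{2}{In a regular collection with at least five members, any five can be replaced by six new spheres of arbitrarily large area, so that the collection stays regular. The change in $\cH$, and in the remaining members, is arbitrarily small in $C^\infty$.}

Call the five members $\Sigma_b,\Sigma_{a_1},\dots,\Sigma_{a_4}$. Choose four points $q_i\in\Sigma_b$ with generic normals, such that any three of the $\zeta(q_i)$ are independent. There are $w_i\neq0$ with $\sum_iw_i\zeta(q_i)=0$, and the vectors $w_i\zeta(q_i)$ positively span $\R^3$. Choose $p_i\in\Sigma_{a_i}$ with $\nu(p_i)=-\nu(q_i)$. Put
$$F_{a_i}=w_i\zeta(p_i),\qquad F_b=\delta F',$$
where $F'$ is parallel to none of the $\zeta(q_i)$, and put $F=0$ for all other members. Each pair $(a_i,b)$ is in situation (II). Lemma \ref{wire} gives a supply with $g_i=w_i\zeta(q_i)+O(\delta)$. Apply Lemma \ref{close} with $k=6$, followed by Theorem \ref{glue}.

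\medskip
Start with the collection of Claim 1, and apply Claim 2 repeatedly. At the $j$-th step, set one of the six new spheres aside and use the other five for the next step. We make the area of the sphere set aside exceed the previous ones by at least $1$.

We also make the changes at step $j$, in $\cH$ and in parametrizations of the spheres already set aside, smaller than $\ep_j$ in $C^j$. If $\ep_j\to0$ fast enough, the functions converge in $C^\infty$ to some $\cH$ in the given neighborhood of $1$. Each sphere set aside converges smoothly to an immersion, and its area changes by less than $1/4$ in total. The limits are $\cH$-spheres with distinct areas tending to infinity. \qed

\section{Final remarks}\label{s6}

\subsection{Proof of Corollary \ref{corB}}
After $k$ steps, the construction above gives a regular collection of $k$ spheres in $\R^3$ with distinct areas. Multiply the metric of $X$ by $\lambda^{-2}$, and rescale exponential coordinates accordingly. On a fixed large ball, the metric and a left invariant orthonormal frame then depend smoothly on $\lambda$, and they are Euclidean at $\lambda=0$.

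So \eqref{obs} defines a $C^1$ map $\cR(\cH',\lambda)$ for $(\cH',\lambda)$ near $(\cH,0)$ in $C^3(\Sp)\times\R$. By density we may take $\cE$ to consist of polynomials. Let $\cH_1$ be a polynomial close to $\cH$, and let $\lambda>0$ be small. The implicit function theorem gives $\cH'\in\cH_1+\cE$ with $\cR(\cH',\lambda)=0$. In the original metric we obtain $k$ spheres of distinct areas with prescribed mean curvature $\cH'/\lambda$. \qed

\subsection{Open points}
Theorem \ref{thA} does not cover $X=\mathrm{SU}(2)$, which has no two-dimensional subgroups. Theorem \ref{thB} shows that some bound on the total curvature is needed in Corollary \ref{corA}, but we do not know whether $8\pi$ is optimal. Finally, our trees have weights of both signs, and we make no claim of embeddedness for the resulting spheres.

\end{document}
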